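\documentclass[fleqn]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AK}{A_{n,\{1,n\}}(\KK)}
\newcommand{\AF}{A_{n,\{1,n\}}(\FF)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\veS}{\varepsilon_{\mathrm{nat}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{note}{Remark}

\title{The classification of the geometric hyperplanes of the Lie geometry $A_{n,\{1,n\}}(\KK)$ for $n\geq 4$}
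\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the geometric hyperplanes of the geometry $\AK$ of point-hyperplane flags of $\PG(n,\KK)$, for every $n\geq 4$ and every division ring $\KK$. Each of them is defined either by an equation $\xi(T\bx)=0$, with $T$ a pseudo-linear mapping, or by an arbitrary bijection from a pencil of hyperplanes onto a line. The bound $n\geq 4$ is sharp. When $\KK$ is commutative we also determine all relatively universal projective embeddings of $\AK$, for $n\geq 3$. For $n\geq 4$ we deduce which hyperplanes arise from an embedding and, over a finite field, how many hyperplanes exist.
\end{abstract}

\section{Statement of the results}

\subsection{The geometry $\AK$}

Let $V$ be a right vector space of dimension $n+1\geq 4$ over a division ring $\KK$. We write $\FF$ in place of $\KK$ when commutativity is assumed. The points of $\AK$ are the flags $(p,H)$ formed by a point $p$ and a hyperplane $H$ of $\PG(V)$. We also write them as $([\bx],[\xi])$, with $\bx\in V$, $\xi\in V^*$ and $\xi(\bx)=0$. The flags with a given point $p$ form a projective space $\cM_p$ and those with a given hyperplane $H$ form a projective space $\cM_H$. The lines of these spaces are the lines of $\AK$.

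A set of flags is a {\em weak hyperplane} if it contains one or all of the points of every line of $\AK$. It is a ({\em geometric}) {\em hyperplane} if it is not the set of all flags. For instance, a point $a$ and a hyperplane $A$ of $\PG(V)$ yield the {\em quasi-singular} hyperplane
\[\cH_{a,A} ~:=~ \{(p,H)\mid p\subseteq A \mbox{ or } a\subseteq H\}.\]

\subsection{Earlier work}\label{earlier}

All embeddings considered here are full projective embeddings. Three kinds of embeddings of $\AF$ are known. The {\em natural embedding} $\veS$ sends $([\bx],[\xi])$ to $[\bx\otimes\xi]$. For an automorphism $\sigma\neq\id$ of $\FF$, the {\em twisted embedding} $\ve_\sigma$ sends it to $[\bx^\sigma\otimes\xi]$ (Thas and Van Maldeghem \cite{TVM}; De Schepper, Schillewaert and Van Maldeghem \cite{DSV}). Finally, if $d:\FF\rightarrow\Omega_\FF$ is the universal derivation of $\FF$, then
\[\widehat{\ve} ~:~ ([\bx],[\xi]) ~\mapsto~ [(\bx\otimes\xi,\ \textstyle\sum_i\xi_i\,dx_i)]\]
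embeds $\AF$ in $\PG(\mathfrak{sl}(n+1,\FF)\oplus\Omega_\FF)$. Up to notation, this is the relatively universal cover of $\veS$ found by Cardinali, Giuzzi and Pasini \cite{CGP}, following Smith and V\"olklein \cite{SV}.

Pasini \cite{P1} proved that the hyperplanes of $\AF$ are maximal subspaces. He described those which arise from $\veS$ and constructed further ones from line-spreads, leaving the classification open. The hyperplanes which arise from $\ve_\sigma$ are studied in \cite{P2}. For the related Segre geometries the hyperplanes have been classified by Van Maldeghem \cite{VM}. In this paper we solve the classification problem for $\AK$ when $n\geq 4$.

\subsection{Two families of hyperplanes}

\subsubsection{Hyperplanes of pseudo-linear type}

A pair $(\sigma,\delta)$ of mappings $\KK\rightarrow\KK$ is {\em admissible} if $\sigma$ is an automorphism, $\delta$ is additive and $\delta(st)=\delta(s)\sigma(t)+s\delta(t)$. Equivalently, $\sigma$ is bijective and
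\begin{equation}\label{rho}
\rho ~:~ t ~\mapsto~ \left(\begin{array}{cc} t & \delta(t)\\ 0 & \sigma(t)\end{array}\right)
\end{equation}
is a ring homomorphism. Let $U$ be a subspace of $V$. After Jacobson \cite{J}, an additive mapping $T:U\rightarrow V$ is {\em pseudo-linear} if, for some admissible pair,
\[T(\bx t) ~=~ (T\bx)\sigma(t)+\bx\delta(t) \qquad (\bx\in U,\ t\in\KK).\]
Given the pair, the values of $T$ on a basis can be prescribed at will. For scalars $\alpha\neq 0$ and $\beta$, the mapping $\bx\mapsto (T\bx)\alpha+\bx\beta$ is again pseudo-linear, with $\rho$ replaced by its conjugate under $\left(\begin{smallmatrix}1&\beta\\0&\alpha\end{smallmatrix}\right)$. We say that it is {\em equivalent} to $T$.

For a pseudo-linear mapping $T:V\rightarrow V$ put
\[\cH_T ~:=~ \{([\bx],[\xi]) \mid \xi(\bx)=\xi(T\bx)=0\}.\]
The expression $\xi(T\bx)$ is linear in $\xi$ and semilinear in $\bx\in\ker\xi$. Hence $\cH_T$ is a weak hyperplane. It is a hyperplane unless $T\bx\in\la\bx\ra$ for all $\bx$, namely unless $T\bx=\bx\lambda$ for a constant $\lambda$. We call these hyperplanes {\em of pseudo-linear type}. Linear mappings of rank $1$ give the quasi-singular ones.

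\subsubsection{Hyperplanes of pencil type}

Let $R$ be a subspace of codimension $2$ and $N$ a line of $\PG(V)$, in any mutual position. Let $\varphi$ be any bijection from the hyperplanes through $R$ to the points of $N$. Put
\[\cH_\varphi ~:=~ \{(p,H)\mid p\subseteq R \mbox{ or } \varphi(p+R)\subseteq H\}.\]
Clearly $\cH_\varphi$ contains $\cM_p$ or meets it in a hyperplane. It contains $\cM_H$ if $N\subseteq H$. Otherwise it meets $\cM_H$ in the flags with $p\subseteq H\cap\varphi^{-1}(N\cap H)$. It does not contain $\cM_p$ if $p$ is outside both $R$ and $N$. So $\cH_\varphi$ is a hyperplane, which we call {\em of pencil type}. It is the trace of a hyperplane of the Segre geometry $\PG(V)\times\PG(V^*)$; compare \cite{VM}.

If $\varphi$ is induced by a semilinear bijection $V/R\rightarrow N$ then $\cH_\varphi$ is also of pseudo-linear type. If not, we say that $\varphi$ and $\cH_\varphi$ are {\em wild}.

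\subsection{The classification}

The next three statements will be proved in Section \ref{global}. The first is our main result.

\begin{theo}\label{main}
Let $\KK$ be any division ring and $n\geq 4$. Then every hyperplane of $\AK$ is either of pseudo-linear type or a wild hyperplane of pencil type.
\end{theo}

\begin{theo}\label{unique}
Let $n\geq 4$.
\begin{itemize}
\item[$(1)$] If the hyperplane $\cH_T$ is not quasi-singular, then $\cH_T=\cH_{T'}$ if and only if $T$ and $T'$ are equivalent.
\item[$(2)$] A wild hyperplane $\cH_\varphi$ is not of pseudo-linear type, and it determines $R$, $N$ and $\varphi$.
\end{itemize}
\end{theo}

For $n\geq 4$, the same tools extend \cite[Theorem 1.5]{P1} to division rings.

\begin{prop}\label{maximal}
If $n\geq 4$, no proper subspace of $\AK$ properly contains a hyperplane.
\end{prop}

\begin{note}
\em
Theorem \ref{main} fails for $n=3$. Every line-spread $\mathfrak{S}$ of $\PG(3,q)$ yields a hyperplane, formed by the flags $(p,H)$ such that the line of $\mathfrak{S}$ on $p$ lies in $H$ (see \cite[Section 1.5]{P1}). It contains no $\cM_p$, so it is not of pencil type. If it equals $\cH_T$, then the lines of $\mathfrak{S}$ are the spaces $\la\bx,T\bx\ra$. The mappings $\bx\mapsto(T\bx)\alpha+\bx\beta$ then belong to the kernel of $\mathfrak{S}$, the lines of $\mathfrak{S}$ are $1$-dimensional over that kernel and $\mathfrak{S}$ is desarguesian (Andr\'e \cite{A}). Thus the Hall spreads give counterexamples for every $q\geq 3$. A classification for $n=3$ would have to include all line-spreads of $\PG(3,q)$. We do not classify the hyperplanes for $n\leq 3$.
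\end{note}

\subsection{The commutative case}

The results of this subsection will be proved in Section \ref{comm}. Automorphisms and derivations act on vectors coordinatewise, and $M$ denotes a square matrix of order $n+1$.

\begin{cor}\label{fields}
For $n\geq 4$, every hyperplane of $\AF$ belongs to exactly one of the following classes:
\begin{itemize}
\item[$(1)$] {\em plain}: it has equation $\xi M\bx=0$, with $M$ non-scalar;
\item[$(2)$] {\em twisted}: it has equation $\xi M\bx^\sigma=0$, with $\id\neq\sigma\in\mathrm{Aut}(\FF)$ and $\mathrm{rank}(M)\geq 2$;
\item[$(3)$] {\em differential}: it has equation $\xi(M\bx+\bx^\delta)=0$, with $\delta$ a non-zero derivation of $\FF$;
\item[$(4)$] {\em wild}, of pencil type.
\end{itemize}
If $\FF=\FF_q$, $h=|\mathrm{Aut}(\FF_q)|$ and $\theta_k=(q^k-1)/(q-1)$, the number of hyperplanes is
\[\theta_{n^2+2n}+(h-1)\left(\theta_{(n+1)^2}-\theta_{n+1}^2\right)+\left(\frac{\theta_{n+1}\theta_n}{q+1}\right)^2\left((q+1)!-h(q^3-q)\right).\]
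\end{cor}

\begin{theo}\label{emb}
Let $n\geq 3$. Every embedding of $\AF$ is a quotient of exactly one among $\widehat{\ve}$ and the $\ve_\sigma$, $\sigma\neq\id$. Hence these are precisely the relatively universal embeddings of $\AF$, and an absolutely universal embedding exists if and only if $\mathrm{Aut}(\FF)$ is trivial.
\end{theo}

Some parts of Theorem \ref{emb} are known. The relative universality of $\widehat{\ve}$ is proved in \cite{CGP}, the `only if' part of the last claim in \cite{P2}, and the case of a prime field by Blok and Pasini \cite{BP}. The relative universality of $\ve_\sigma$ is proved in \cite{P2} for finite fields and conjectured there in general.

A hyperplane {\em arises} from an embedding if it is the preimage of a projective hyperplane. For $n\geq 4$ this agrees with the definition of \cite{P1}, by Proposition \ref{maximal} and \cite[Proposition 1.1]{P1}.

\begin{cor}\label{arise}
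Let $n\geq 4$. A hyperplane of $\AF$ arises from some embedding if and only if it is not wild. All hyperplanes arise from embeddings if and only if $|\FF|\leq 4$, and all arise from $\veS$ if and only if $|\FF|\leq 3$.
\end{cor}

\paragraph{Organization of the paper.} In Section \ref{prel} we encode a hyperplane by a mapping from points to lines, introduce regular lines and solve a functional equation. In Section \ref{planes} we determine that mapping on planes through a regular line. In Section \ref{global} we glue these planes together and obtain the classification. Section \ref{comm} deals with the commutative case.

\section{Preliminaries}\label{prel}

\subsection{Notation}

Subspaces of $\PG(V)$ are identified with subspaces of $V$, and all dimensions are vector dimensions. So points, lines and planes have dimension $1$, $2$ and $3$. Vectors are written in boldface. We use freely that a vector space is spanned by the set of vectors outside any given proper subspace, and that for any two subspaces of codimension at least $2$ some line meets both trivially.

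\subsection{The line map of a hyperplane}

Let $\cH$ be a weak hyperplane. Its trace on $\cM_p$ determines a subspace $\ell(p)$, which is either $p$ or a line through $p$. Its trace on $\cM_H$ determines a subspace $L(H)$ of $H$, of codimension at most $1$ in $H$. They are characterized by
\[(p,H)\in\cH ~\Longleftrightarrow~ \ell(p)\subseteq H ~\Longleftrightarrow~ p\subseteq L(H).\]
We call $\ell$ the {\em line map} of $\cH$. For a subspace $U$ put $\ell(U):=\sum_{p\subseteq U}\ell(p)$, and write $\ell(\bx)$ for $\ell(\la\bx\ra)$. Then $\ell(U)\subseteq H$ if and only if $U\subseteq L(H)$. Consequently
\begin{equation}\label{add}
\ell(U+U') ~=~ \ell(U)+\ell(U'),
\end{equation}
as both sides lie in the same hyperplanes.

A pseudo-linear mapping $T:U\rightarrow V$ {\em represents $\ell$ on $U$} if $\ell(\bx)=\la\bx,T\bx\ra$ for all $\bx\in U$. It suffices to check this for one vector on each point of $U$. The property passes to equivalent mappings. For $U=V$ it means that $\cH=\cH_T$.

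\begin{lemma}\label{agree}
If the line maps of two weak hyperplanes $\cH$ and $\cH'$ agree at all points outside a proper subspace $S$ of $V$, then $\cH=\cH'$.
\end{lemma}
{\bf Proof.} We may assume that $S$ is a hyperplane. For $H\neq S$ we have $L(H)\setminus S=L'(H)\setminus S$. If this set is non-empty, it spans both $L(H)$ and $L'(H)$. If it is empty, both are equal to $H\cap S$. So $\cH$ and $\cH'$ agree outside $\cM_S$. Given a flag $(p,S)$, take a line of $\cM_p$ through it. The flag fails to belong to a weak hyperplane precisely when just one of the other points of that line belongs to it. Hence $\cH$ and $\cH'$ also agree on $\cM_S$. \eop

\subsection{Regular lines}\label{regular}

From now until the end of Section \ref{global}, $\cH$ is a hyperplane with line map $\ell$, and $n\geq 4$. A line $m$ of $\PG(V)$ is {\em regular} if $\dim\ell(m)=4$.

\begin{lemma}\label{noreg}
If no line is regular then $\cH$ is quasi-singular.
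\end{lemma}
{\bf Proof.} By Lemma \ref{agree}, applied to $\cH$ and the set of all flags, the points $p$ with $\ell(p)\neq p$ span $V$. Their lines $\ell(p)$ meet pairwise, by (\ref{add}). As they do not lie in one plane, they have a common point $a$. So $\ell(p)\in\{p,p+a\}$ for $p\neq a$. By (\ref{add}), $\ell(m)=m$ for every line $m$ on $a$, whence $\ell(a)=a$.

Let $Z$ be the set of points $p\neq a$ with $\ell(p)=p$. If $a\not\subseteq H$, the points of $Z$ in $H$ are those of $L(H)$. Hence every line missing $a$ has one or all of its points in $Z$, and $Z$ is not contained in a line.

We claim that $Z$ or $Z\cup\{a\}$ is a subspace. If no line on $a$ has two points in $Z$, then $Z$ is a subspace. Suppose that a line $m$ on $a$ contains distinct points $p,p'\in Z$, and let $q\in Z$ be outside $m$. The lines $p+q$ and $p'+q$ lie in $Z$. Every point of the plane $m+q$ other than $a$ and $q$ is on a line of that plane missing $a$ and $q$. Such a line meets $p+q$ and $p'+q$ in distinct points, so it lies in $Z$. Thus $Z\cup\{a\}$ contains the plane $m+q$ for every such $q$. It therefore contains all lines joining $a$ to points of $Z$, and it is a subspace.

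Let $A$ be the subspace just obtained. It is proper and it meets every line missing $a$. So $A$ is a hyperplane, and $\cH=\cH_{a,A}$. \eop

Let $m$ be regular. By (\ref{add}), $\ell(m)=\ell(p)\oplus\ell(q)$ for any two distinct points $p,q$ of $m$. The mapping
\begin{equation}\label{phim}
\varphi_m ~:~ p ~\mapsto~ (\ell(p)+m)/m
\end{equation}
is therefore an injection from the points of $m$ to those of $\ell(m)/m$. It is also surjective: a plane between $m$ and $\ell(m)$ has the form $H\cap\ell(m)$, and $L(H)$ meets $m$.

Call a non-zero functional $\xi\in V^*$ {\em transversal} if $\ker\xi$ contains no $\ell(p)$ with $p\subseteq m$. In this case $V=m\oplus L(\ker\xi)$. Let $\pi_\xi:V\rightarrow m$ be the corresponding linear projection. Then
\begin{equation}\label{proj}
\ell(\bz-\pi_\xi\bz) ~\subseteq~ \ker\xi \qquad (\bz\in V).
\end{equation}

\begin{lemma}\label{trans}
The transversal functionals span $V^*$.
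\end{lemma}
{\bf Proof.} Given $\bz\neq 0$, we look for a transversal $\xi$ with $\xi(\bz)\neq 0$. If $\bz\notin m$, choose a point $p$ of $m$ with $\bz\notin\ell(p)+m$. If $\bz\in m$, choose a point $p$ of $m$ with $\bz\notin p$. Write $p=\la\bx\ra$, $m=\la\bx,\by\ra$ and $\ell(p)=\la\bx,\bw\ra$. In either case some $\xi$ vanishes at $\bx$ and at none of $\by,\bw,\bz$. This $\xi$ is transversal. \eop

\begin{lemma}\label{rigid}
Let $U$ be $m$ or $V$, and let $D:U\rightarrow V$ be additive, with $D\bx\in\ell(\bx)$ for all $\bx\in U$. If $D$ vanishes at a non-zero vector $\be$ of $m$, then $D=0$.
\end{lemma}
{\bf Proof.} For $\by\in m\setminus\la\be\ra$ we have $D\by=D(\be+\by)\in\ell(\by)\cap\ell(\be+\by)=0$. These vectors generate $m$ additively, so $D$ vanishes on $m$. If $U=V$, then $\xi(D\bz)=\xi(D(\bz-\pi_\xi\bz))=0$ for every transversal $\xi$, by (\ref{proj}). Lemma \ref{trans} gives $D\bz=0$. \eop

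We now introduce coordinates. Choose a basis $\be_1,\be_2$ of $m$ and $\bw_1\in\ell(\be_1)\setminus\la\be_1\ra$. The space $\ell(\be_1+\be_2)$ is the graph of an isomorphism $\ell(\be_1)\rightarrow\ell(\be_2)$. Let $\bw_2$ be the image of $\bw_1$. Then $(\be_1,\be_2,\bw_1,\bw_2)$ is a basis of $\ell(m)$, which we call a {\em frame}. Put $\bx_t:=\be_2+\be_1t$. As $\ell(\bx_t)$ is a complement of $\ell(\be_1)$ in $\ell(m)$, there are unique scalars $\sigma(t)$ and $\delta(t)$ such that
\begin{equation}\label{frame}
\ell(\bx_t)=\la\bx_t,\by_t\ra, \qquad \by_t:=\bw_2+\bw_1\sigma(t)+\be_1\delta(t).
\end{equation}
We call $(\sigma,\delta)$ the {\em pair of the frame}. Since $\varphi_m$ is bijective, $\sigma$ is a permutation of $\KK$. It fixes $0$ and $1$, and $\delta(0)=\delta(1)=0$.

We say that $m$ is {\em tame} if some pseudo-linear mapping represents $\ell$ on $m$.

\begin{lemma}\label{tame}
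For any frame, $m$ is tame if and only if the pair of that frame is admissible.
\end{lemma}
{\bf Proof.} If the pair is admissible, the pseudo-linear mapping with this pair and with $T\be_i=\bw_i$ represents $\ell$ on $m$, by (\ref{frame}). Conversely, let $T$ represent $\ell$ on $m$. Up to equivalence, $T\be_1=\bw_1$. As $T(\be_1+\be_2)\in\ell(\be_1+\be_2)$, we get $T\be_2=\bw_2$. Then $T\bx_t$ lies in both $\ell(\bx_t)$ and $\bw_2+\ell(\be_1)$. Hence $T\bx_t=\by_t$, and $(\sigma,\delta)$ is the pair of $T$. \eop

\subsection{A functional equation}

\begin{lemma}\label{feq}
Let $\sigma$, $\delta$, $h$, $k$ and $g_t$ $(t\in\KK)$ be mappings $\KK\rightarrow\KK$. Assume that $\sigma$ is a permutation fixing $0$ and $1$, that $\delta(0)=\delta(1)=k(0)=0$, that $g_t(0)=\delta(t)$ and that $g:=g_0$ is injective. Suppose that, for all $a,c,t\in\KK$,
\begin{equation}\label{E1}
k(c+at)+ag(c+at) ~=~ k(c)+ag_t(c)+h(a)\sigma(t).
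\end{equation}
Then $(\sigma,\delta)$ is admissible and, with $\alpha:=g(1)\neq 0$ and $\beta:=k(1)$,
\[g=\alpha\sigma, \quad k=\beta\sigma+\delta, \quad g_t(c)=g(c)+\delta(t), \quad h(a)=k(a)+ag(a).\]
\end{lemma}
{\bf Proof.} With $c=0$ we get
\begin{equation}\label{E2}
k(at)+ag(at) ~=~ a\delta(t)+h(a)\sigma(t),
\end{equation}
and $t=1$ gives the formula for $h$. Write $\Delta f(c,y):=f(c+y)-f(c)-f(y)$ and $r(t,c):=g_t(c)-g(c)-\delta(t)$. Subtracting (\ref{E2}) from (\ref{E1}),
\begin{equation}\label{E3}
\Delta k(c,at)+a\,\Delta g(c,at) ~=~ a\,r(t,c).
\end{equation}
With $E_t(a):=g(at)-g(a)\sigma(t)$, equation (\ref{E2}) reads
\begin{equation}\label{E4}
aE_t(a) ~=~ a\delta(t)+k(a)\sigma(t)-k(at).
\end{equation}
It suffices to prove the following:
\begin{itemize}
\item[$(*)$] $g$ and $k$ are additive and $E_t=0$ for every $t$.
\end{itemize}
Indeed, $(*)$ gives $g=\alpha\sigma$, so that $\sigma$ is additive and multiplicative. By (\ref{E4}), $k(at)=k(a)\sigma(t)+a\delta(t)$. Hence $k=\beta\sigma+\delta$, the mapping $\delta$ is additive and $\delta(at)=\delta(a)\sigma(t)+a\delta(t)$. Finally $r=0$ by (\ref{E3}).

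Claim $(*)$ is trivial if $|\KK|=2$. Let $|\KK|>2$. For $y,t\neq 0$, put $a=yt^{-1}$ in (\ref{E3}):
\[ty^{-1}\Delta k(c,y)+\Delta g(c,y) ~=~ r(t,c).\]
Comparing two non-zero values of $t$, we see that neither $y^{-1}\Delta k(c,y)$ nor $\Delta g(c,y)$ depends on $y\neq 0$. As $\Delta k$ and $\Delta g$ are symmetric,
\begin{equation}\label{E5}
\Delta k(c,y)=yc\kappa, \qquad \kappa:=\Delta k(1,1),
\end{equation}
and $\Delta g$ takes a constant value $\mu$ on pairs of non-zero scalars. For $z\neq 0,1$, the identity
\[\Delta g(1,-1)+\Delta g(0,z) ~=~ \Delta g(-1,z)+\Delta g(1,z-1)\]
gives $\mu=2\mu$. So $g$ is additive, and so is every $E_t$.

\medskip\noindent
{\em The non-commutative case.} By (\ref{E5}) and symmetry, $(yc-cy)\kappa=0$ for all $c,y$. Hence $\kappa=0$ and $k$ is additive. By (\ref{E4}), $aE_t(a)$ is additive in $a$, namely $aE_t(b)+bE_t(a)=0$. Thus $E_t(a)=-aE_t(1)$ and $(ab+ba)E_t(1)=0$ for all $a,b$. The identity $ab+ba=0$ would force characteristic $2$ and then commutativity. Therefore $E_t=0$.

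\medskip\noindent
{\em The commutative case.} We first prove that $E_t=0$. This is clear if $t=0$. It is also clear if $|\KK|=3$, since then $\sigma=\id$ and $g$ is linear. Let $|\KK|\geq 4$.

We work in the vector space $Q$ of all functions $\KK\rightarrow\KK$ modulo the linear functions $y\mapsto\lambda y$. The group $\KK^*$ acts linearly on $Q$ by $(P_sf)(y)=f(sy)$. Put $G(y):=yg(y)$. As $g$ is injective, it is not constant on $\KK^*$, so $G\neq 0$ in $Q$. For $s\neq 0$ put $f_s:=k+sG$ and $B_s:=\sigma(s^{-1})P_s$. Note that $f_1=h$. Equation (\ref{E2}) with $a=sy$ and $t=s^{-1}$ says that
\[B_sf_1 ~=~ f_s \quad\mbox{in } Q.\]
Hence $B_sf_t$ is a non-zero multiple of $f_{st}$. Moreover no $f_s$ is zero in $Q$, otherwise all would be, and so would $G$.

We claim that $B_sG=sG$ in $Q$. If $k=\lambda G$ in $Q$, then $\lambda+s\neq 0$ for all $s\neq 0$. So $\lambda=0$, and the claim is the equality $B_sf_1=f_s$. Let $k$ and $G$ be independent. Their span is generated by the $f_t$, so $B_s$ preserves it. The linear mapping $k\mapsto k$, $G\mapsto sG$ acts as $B_s$ does on the vector $f_1$ and on the projective points $\la f_t\ra$, of which there are at least three. Hence it coincides with $B_s$ on this span, and the claim follows.

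With $t=s^{-1}$, the claim reads $P_tG=t\sigma(t)G$. In other words $y\mapsto tyE_t(y)$ is linear, so $E_t$ is constant on $\KK^*$. As $E_t(z)=E_t(1)+E_t(z-1)$ for $z\neq 0,1$, the constant is $0$.

It remains to show that $\kappa=0$. Now $g=\alpha\sigma$, so $\sigma(-1)=-1$. By (\ref{E4}) we have $\Delta k(-1,-1)=-\Delta k(1,1)$, and (\ref{E5}) gives $2\kappa=0$. In characteristic $2$ we have directly $\kappa=k(0)-2k(1)=0$. This proves $(*)$. \eop

\section{Planes through a regular line}\label{planes}

Let $m$ be a regular line, and fix a frame with pair $(\sigma,\delta)$. Consider the following condition on a scalar $\gamma$:
\begin{equation}\label{inner}
\delta(t) ~=~ t\gamma-\gamma\sigma(t) \quad\mbox{for all } t\in\KK.
\end{equation}
If $m$ is not tame, at most one $\gamma$ satisfies it. Indeed two solutions with difference $\lambda\neq 0$ give $\sigma(t)=\lambda^{-1}t\lambda$, and then (\ref{inner}) makes $(\sigma,\delta)$ admissible.

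Given a solution $\gamma$, put $\bv_i:=\bw_i-\be_i\gamma$ and $N:=\la\bv_1,\bv_2\ra$. Define a bijection $\psi$ from the points of $m$ to those of $N$ by
\[\psi(\la\be_1\ra):=\la\bv_1\ra, \qquad \psi(\la\bx_t\ra):=\la\bv_2+\bv_1\sigma(t)\ra.\]
We write $\psi(\bx)$ for $\psi(\la\bx\ra)$ and set $\psi(0):=0$.

\begin{prop}\label{plane}
Let $U$ be a plane which contains $m$ and is not contained in $\ell(m)$.
\begin{itemize}
\item[$(1)$] If $m$ is tame, some pseudo-linear mapping represents $\ell$ on $U$.
\item[$(2)$] If $m$ is not tame, then {\rm (\ref{inner})} has a solution, and there is a linear projection $\pi_U:U\rightarrow m$ such that $\ell(\bz)=\la\bz\ra+\psi(\pi_U\bz)$ for all $\bz\in U$.
\end{itemize}
\end{prop}
{\bf Proof.} We have $\dim\ell(U)\in\{5,6\}$. If the dimension is $6$, then $\ell(\bu)\cap\ell(m)=0$ for every $\bu\in U\setminus m$. If it is $5$, choose hyperplanes with $H_1\cap H_2\cap\ell(U)=U$. Each $L(H_i)\cap U$ has codimension at most $1$ in $U$, so $\ell(\bu)\subseteq U$ for some non-zero $\bu\in U$. Moreover $\bu\notin m$, otherwise $\ell(\bu)\subseteq U\cap\ell(m)=m$, against the regularity of $m$. Hence we can choose $\bu\in U\setminus m$ so that one of the following two cases occurs.

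\medskip\noindent
{\em Case 1: $\ell(\bu)\cap\ell(m)=0$.} Here $\ell(\bu)$ may be a point or a line. We imitate the usual proof of the fundamental theorem of projective geometry.

For $0\neq\bx\in m$ and $c\in\KK$, equation (\ref{add}) gives $\ell(\bx+\bu c)+\ell(\bu)=\ell(\bx)\oplus\ell(\bu)$. So there are unique vectors $h(a),k_t(c)\in\ell(\bu)$ with
\[\ell(\be_1+\bu a)=\la\be_1+\bu a,\ \bw_1+h(a)\ra, \qquad \ell(\bx_t+\bu c)=\la\bx_t+\bu c,\ \by_t+k_t(c)\ra,\]
and $h(0)=k_t(0)=0$. As $\bx_t+\bu(b+at)=(\be_2+\bu b)+(\be_1+\bu a)t$, the vector $\by_t+k_t(b+at)$ lies in $\ell(\be_2+\bu b)+\ell(\be_1+\bu a)$. Its component in $\ell(m)$ determines the coefficients of the linear combination, and we obtain
\[k_t(b+at) ~=~ k_0(b)+h(a)\sigma(t)+\bu a\delta(t).\]
With $a=0$ we get $k_t=k_0$. With $t=1$ we get that $k_0=h$ and that $h$ is additive. With $b=0$ we get
\begin{equation}\label{hat}
h(at) ~=~ h(a)\sigma(t)+\bu a\delta(t).
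\end{equation}
Moreover $\ell(\bu)=\la\bu,h(1)\ra$, because $\ell(\bu)\subseteq\ell(\be_1)+\ell(\be_1+\bu)$.

Let $m$ be tame. By Lemma \ref{tame} there is a pseudo-linear mapping $T$ on $U$ with pair $(\sigma,\delta)$ such that $T\be_i=\bw_i$ and $T\bu=h(1)$. By (\ref{hat}), $T(\bu t)=h(t)$. So $T$ represents $\ell$ on $U$.

Suppose that $m$ is not tame. Define $\rho$ by (\ref{rho}) and consider the row $X(a):=(\bu a,h(a))$. It is additive in $a$, and $X(at)=X(a)\rho(t)$ by (\ref{hat}). Hence every $X(a)$ annihilates all the matrices
\[\rho(s+t)-\rho(s)-\rho(t), \qquad \rho(st)-\rho(s)\rho(t).\]
By Lemma \ref{tame}, one of these matrices has a non-zero column, with entries $\beta$ and $\alpha$, say. So $\bu a\beta+h(a)\alpha=0$ for all $a$. Necessarily $\alpha\neq 0$, and $h(a)=\bu a\gamma$ with $\gamma:=-\beta\alpha^{-1}$. Now (\ref{hat}) gives (\ref{inner}). Furthermore $\ell(\bu)=\la\bu\ra$ and
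\[\bw_1+h(a)=\bv_1+(\be_1+\bu a)\gamma, \qquad \by_t+h(c)=\bv_2+\bv_1\sigma(t)+(\bx_t+\bu c)\gamma.\]
Thus (2) holds, with $\pi_U$ the projection along $\la\bu\ra$.

\medskip\noindent
{\em Case 2: $\ell(\bu)$ is a line of $U$.} We shall show that $\ell$ is represented on $U$. This implies that $m$ is tame, so it settles both claims. As this statement does not involve the frame, we may use one with $\ell(\bu)=\la\bu,\be_1\ra$, still calling its pair $(\sigma,\delta)$.

The vectors $\bu,\be_1,\be_2,\bw_1,\bw_2$ are independent. From $\ell(\bx+\bu c)+\ell(\bu)=\ell(\bx)+\ell(\bu)$ we obtain unique scalars $h(a)$, $g_t(c)$ and $k_t(c)$ such that
\[\begin{array}{l}
\ell(\be_1-\bu a) ~=~ \la\be_1-\bu a,\ \bw_1-\bu h(a)\ra,\\[2pt]
\ell(\bx_t+\bu c) ~=~ \la\bx_t+\bu c,\ \bw_2+\bw_1\sigma(t)+\be_1g_t(c)+\bu k_t(c)\ra.
\end{array}\]
Here $h(0)=k_t(0)=0$ and $g_t(0)=\delta(t)$. Put $g:=g_0$ and $k:=k_0$. The mapping $g$ is injective. Indeed, if $g(b)=g(b')$ with $b\neq b'$, then
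\[\ell(\be_2+\bu b)+\ell(\be_2+\bu b') ~=~ \la\bu,\ \be_2,\ \bw_2+\be_1g(b)\ra.\]
This space misses $\be_1$, whereas it contains $\ell(\bu)$ by (\ref{add}).

With $b:=c+at$ we have $\bx_t+\bu c=(\be_2+\bu b)+(\be_1-\bu a)t$. So the second generator of $\ell(\bx_t+\bu c)$ lies in $\ell(\be_2+\bu b)+\ell(\be_1-\bu a)$. Comparing the coefficients of $\be_1,\be_2,\bw_1,\bw_2$, we see that it equals
\[(\bw_2+\be_1g(b)+\bu k(b))+(\bw_1-\bu h(a))\sigma(t)+(\be_1-\bu a)(g_t(c)-g(b)).\]
The coefficient of $\bu$ gives
\[k(c+at)+ag(c+at) ~=~ k_t(c)+ag_t(c)+h(a)\sigma(t).\]
With $a=0$ we get $k_t=k$. Hence Lemma \ref{feq} applies.

With $\alpha$ and $\beta$ as in that lemma, let $T$ be the pseudo-linear mapping on $U$ with pair $(\sigma,\delta)$ such that $T\be_i=\bw_i$ and $T\bu=\be_1\alpha+\bu\beta$. Then $\la\bu,T\bu\ra=\ell(\bu)$ and $T(\bu c)=\be_1g(c)+\bu k(c)$. So $T(\bx_t+\bu c)$ is the second generator of $\ell(\bx_t+\bu c)$, and
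\[T(\be_1-\bu a) ~=~ (\bw_1-\bu h(a))-(\be_1-\bu a)g(a).\]
Therefore $T$ represents $\ell$ on $U$. \eop

\section{Proof of Theorems \ref{main} and \ref{unique} and Proposition \ref{maximal}}\label{global}

{\bf Proof of Theorem \ref{main}.} Quasi-singular hyperplanes are of pseudo-linear type. So, by Lemma \ref{noreg}, we may assume that a regular line $m$ exists. As $n\geq 4$, the subspace $\ell(m)$ is proper. Every $\bz\notin\ell(m)$ lies in the plane $U=m+\la\bz\ra$, to which Proposition \ref{plane} applies.

Suppose first that $m$ is tame, and let $T_0$ represent $\ell$ on $m$. By Lemma \ref{trans}, $V^*$ has a basis $\zeta_0,\dots,\zeta_n$ of transversal functionals. Define $T:V\rightarrow V$ by
\[\zeta_i(T\bz) ~:=~ \zeta_i(T_0\pi_{\zeta_i}\bz) \qquad (i=0,\dots,n).\]
Since $\pi_{\zeta_i}$ is linear and $\zeta_i(\pi_{\zeta_i}\bz)=\zeta_i(\bz)$, the mapping $T$ is pseudo-linear, with the same pair as $T_0$.

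Let $\bz\notin\ell(m)$ and let $T_U$ represent $\ell$ on $U=m+\la\bz\ra$. Up to equivalence, $T_U$ agrees with $T_0$ at a non-zero vector of $m$. By Lemma \ref{rigid} it then extends $T_0$. By (\ref{proj}), $\zeta_i$ vanishes at $T_U(\bz-\pi_{\zeta_i}\bz)$. Hence
\[\zeta_i(T_U\bz) ~=~ \zeta_i(T_0\pi_{\zeta_i}\bz) ~=~ \zeta_i(T\bz)\]
for every $i$. So $T\bz=T_U\bz$ and $\ell(\bz)=\la\bz,T\bz\ra$. The line maps of $\cH$ and $\cH_T$ thus agree outside $\ell(m)$, and $\cH=\cH_T$ by Lemma \ref{agree}.

Suppose now that $m$ is not tame, and fix a frame. The scalar $\gamma$ of Section \ref{planes} exists and is unique. So $\bv_1$, $\bv_2$, $N$ and $\psi$ do not depend on $U$. For $\{i,j\}=\{1,2\}$ choose $\zeta_i\in V^*$ with
\[\zeta_i(\be_i)=\zeta_i(\bv_j)=0, \qquad \zeta_i(\be_j)=\zeta_i(\bv_i)=1.\]
Then $\ker\zeta_i$ meets $m$ in $\la\be_i\ra$ and does not contain $\ell(\be_i)=\la\be_i,\bv_i\ra$. So $\zeta_i$ is transversal. Let $\pi:V\rightarrow m$ be the linear projection whose $\be_i$-coordinate is that of $\pi_{\zeta_i}$, for $i=1,2$.

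Let $\bz\notin\ell(m)$ and $U=m+\la\bz\ra$. By (\ref{proj}) and Proposition \ref{plane},
\[\psi(\pi_U\bz-\pi_{\zeta_i}\bz) ~\subseteq~ N\cap\ker\zeta_i ~=~ \la\bv_j\ra.\]
Hence $\pi_U\bz-\pi_{\zeta_i}\bz\in\la\be_j\ra$ for $i=1,2$, which means that $\pi_U\bz=\pi\bz$. So $\ell(\bz)=\la\bz\ra+\psi(\pi\bz)$.

Put $R:=\ker\pi$ and $\varphi(p+R):=\psi(p)$ for $p\subseteq m$. The line maps of $\cH$ and $\cH_\varphi$ agree outside $\ell(m)$, and $\cH=\cH_\varphi$ by Lemma \ref{agree}. Finally $\varphi$ is wild, otherwise $\cH$ would be of pseudo-linear type and $m$ would be tame. \eop

\noindent
{\bf Proof of Theorem \ref{unique}.} (1) Equivalent mappings define the same hyperplane. Conversely, let $\cH_T=\cH_{T'}$. By Lemma \ref{noreg} there is a regular line $m$. Up to equivalence, $T$ and $T'$ agree at a non-zero vector of $m$. Then $T=T'$ by Lemma \ref{rigid}.

(2) Choose a line $m$ meeting $R$ and $N$ trivially. For $p\subseteq m$ we have $\ell(p)=p\oplus\varphi(p+R)$. So $m$ is regular and $\ell(m)=m\oplus N$. Under the isomorphisms $m\cong V/R$ and $\ell(m)/m\cong N$, the mapping $\varphi_m$ of (\ref{phim}) becomes $\varphi$. If $\cH_\varphi=\cH_T$, then $\varphi_m$ is induced by the semilinear mapping $\bx\mapsto T\bx+m$. This is impossible, as $\varphi$ is wild.

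Let $(R',N',\varphi')$ define the same hyperplane. Then $\ell(m)=m\oplus N'$, and $N'$ meets $\ell(p)$ for every $p\subseteq m$. So $N'$ is the graph of a linear mapping $f:N\rightarrow m$ with $f(\varphi(p+R))\subseteq p$ for every such $p$. If $f\neq 0$, at least two points of $N$ lie outside $\ker f$, and they have distinct images. Then $f$ is bijective and $f^{-1}$ induces $\varphi$, a contradiction. Hence $N'=N$.

For $\bx\notin N$ we have $\ell(\bx)=\la\bx\ra$ if and only if $\bx\in R$. So $R\setminus N=R'\setminus N$. As $\dim R\geq 3$, we get $R=R'$. Finally $\varphi(p+R)=\ell(p)\cap N=\varphi'(p+R)$ for $p\subseteq m$. \eop

\noindent
{\bf Proof of Proposition \ref{maximal}.} A proper subspace $\cH'\supsetneq\cH$ would be a hyperplane whose line map satisfies $\ell'(p)\subseteq\ell(p)$ for all $p$. By Lemma \ref{agree}, the points $p$ with $\ell'(p)=p\neq\ell(p)$ span $V$, and so do the points $q$ with $\ell'(q)\neq q$. Choose distinct points $p,p'$ of the first kind and a point $q\not\subseteq\ell(p)+\ell(p')$ of the second kind. We may assume that $p\not\subseteq\ell'(q)$.

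Put $m:=p+q$. For every point $r\neq p$ of $m$, the space $p+\ell'(r)=\ell'(m)=p+\ell'(q)$ is a plane. Hence $\ell(r)=\ell'(r)\not\subseteq m$. So $\ell(m)=\ell'(m)$ is a plane too. Take a hyperplane $H$ with $H\cap\ell(m)=m$. Then $L(H)$ meets $m$, and it can only do so in $p$. Thus $\ell(p)=m$, against the choice of $q$. \eop

\section{Proof of Theorem \ref{emb} and Corollaries \ref{fields} and \ref{arise}}\label{comm}

{\bf Proof of Corollary \ref{fields}.} A non-scalar pseudo-linear mapping $T$ determines its pair $(\sigma,\delta)$. The pair of $\alpha T+\beta I$ is $(\sigma,\alpha\delta+\beta(\id-\sigma))$. The equality $\delta(st)=\delta(ts)$ gives
\begin{equation}\label{comminner}
(s-\sigma(s))\delta(t) ~=~ (t-\sigma(t))\delta(s).
\end{equation}
So, if $\sigma\neq\id$, then $\delta$ is a multiple of $\id-\sigma$. In this case $T$ is equivalent to a mapping $\bx\mapsto M\bx^\sigma$, with $M$ unique up to a factor. If $\sigma=\id$, then $\delta$ is a derivation and $T\bx=M\bx+\bx^\delta$.

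Mappings $\bx\mapsto M\bx^\sigma$ of rank $1$ give quasi-singular hyperplanes, which are plain. Conversely, suppose that $\cH_T\supseteq\cH_{a,A}$. Then $T$ acts on $A$ as a scalar $\lambda$, so $\delta=\lambda(\id-\sigma)$. This is impossible in class (3). In class (2) it forces $\lambda=0$ and $\mathrm{rank}(M)\leq 1$. Hence the equations in (2) and (3) define hyperplanes which are not quasi-singular. The first claim now follows from Theorems \ref{main} and \ref{unique}.

A finite field has no non-zero derivations. The plain hyperplanes correspond to the $\theta_{n^2+2n}$ points of the space of matrices modulo $\la I\ra$, by \cite[Remark 1]{P1}. For each $\sigma\neq\id$, the twisted ones correspond to the $\theta_{(n+1)^2}-\theta_{n+1}^2$ proportionality classes of matrices of rank at least $2$. Finally, there are $\theta_{n+1}\theta_n/(q+1)$ choices for each of $R$ and $N$, and $(q+1)!-|\mathrm{P\Gamma L}(2,q)|$ wild bijections for each choice. \eop

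\noindent
{\bf Proof of Theorem \ref{emb}.} Let $\ve$ embed $\AF$ in $\PG(W)$.

\medskip\noindent
{\em Step 1: lifting $\ve$ to vectors.} We glue local lifts, in the spirit of Kasikova and Shult \cite{KS}. As $n\geq 3$, the fundamental theorem of projective geometry applies to all spaces $\cM_p$ and $\cM_H$. So $W$ can be taken to be an $\FF$-space, and $\ve$ is induced on $\cM_p$ and $\cM_H$ by semilinear injections, with automorphisms $\tau_p$ and $\tau_H$, say.

Let $m\subseteq V$ and $m'\subseteq V^*$ be $2$-dimensional subspaces which annihilate each other. The flags $([\bx],[\xi])$ with $\bx\in m$ and $\xi\in m'$ form a grid. Its image is a hyperbolic quadric, namely the Segre product of two projective lines. So on this grid $\ve$ has the form $[f(\bx)\otimes f'(\xi)]$. Fixing one variable, we see that $f$ and $f'$ can be taken to be semilinear, and that their automorphisms are $\tau_H$ and $\tau_p$ for every flag $(p,H)$ of the grid. Any two points of $\PG(V)$ occur in a common grid, and so do any two hyperplanes. Hence $\tau_p$ and $\tau_H$ are both constant. Put $\sigma:=\tau_p^{-1}\tau_H$. Twisting the scalars of $W$, we may assume that $\tau_p=\id$.

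By a {\em lift} on a set of flags we mean a $W$-valued function of $(\bx,\xi)$ which induces $\ve$ on that set and is $\sigma$-semilinear in $\bx$ and linear in $\xi$. We have lifts $\Phi_p$ on $\cM_p$ and $\Phi_H$ on $\cM_H$, and a lift on each grid. On a single flag, or on a line of $\AF$, any two lifts are proportional.

Define $c(p,H)\in\FF^*$ by $\Phi_p=c(p,H)\Phi_H$ at the flag $(p,H)$. Comparing $\Phi_p$, $\Phi_q$, $\Phi_H$ and $\Phi_K$ with the lift on a grid, we get
\[c(p,H)c(q,K)=c(p,K)c(q,H) \quad\mbox{whenever } p+q\subseteq H\cap K.\]
So $c(p,q):=c(p,H)/c(q,H)$ does not depend on $H\supseteq p+q$. Any three points lie in a hyperplane, whence $c(p,q)c(q,r)=c(p,r)$. We can thus rescale the $\Phi_p$ so that all $c(p,q)$ are $1$, and then the $\Phi_H$ so that all $c(p,H)$ are $1$. This gives a lift $\Phi$ on the set of all flags.

\medskip\noindent
{\em Step 2: the form of $\Phi$.} Let $(\be_i)_{i=0}^n$ and $(\eta_i)_{i=0}^n$ be dual bases. We can choose vectors $\bw_{ij}\in W$, first for $i\neq j$ and then for $i=j$, so that
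\[\Psi(\bx,\xi) ~:=~ \Phi(\bx,\xi)-\textstyle\sum_{i,j}\sigma(x_i)\xi_j\bw_{ij}\]
vanishes at $(\be_i,\eta_j)$ for $i\neq j$ and at $(\be_0+\be_i,\eta_i-\eta_0)$ for $i\neq 0$. Then $\Psi(\bx,\xi)$ does not depend on those $x_i$ for which $\xi_i=0$. In particular $\Psi(\sum_i\be_i,\cdot)=0$, whence $\Psi(\be_j+\be_k,\eta_j-\eta_k)=0$ for all $j\neq k$.

For $i\neq j$ put $D_{ij}(t):=\Psi(\be_i+\be_jt,\eta_j-t\eta_i)$, so that $D_{ij}(0)=D_{ij}(1)=0$. If $x_i=1$ and $\xi(\bx)=0$, then $\xi=\sum_{j\neq i}\xi_j(\eta_j-x_j\eta_i)$. Hence
\[\Psi(\bx,\xi) ~=~ \textstyle\sum_{j\neq i}\xi_jD_{ij}(x_j).\]
Let $i,j,k$ be distinct. Evaluating at $(\be_i+\be_k+\be_jt,\ \eta_j-t\eta_i)$ in two ways gives $D_{ij}=D_{kj}$. Evaluating at $(\be_i+(\be_j+\be_k)t,\ \eta_j-\eta_k)$, where $\Psi$ vanishes, gives $D_{ij}=D_{ik}$. So all $D_{ij}$ are equal to one mapping $D$, and
\begin{equation}\label{PsiD}
\Psi(\bx,\xi) ~=~ \textstyle\sum_j\xi_jD(x_j)
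\end{equation}
whenever some coordinate of $\bx$ is $1$.

For $t\neq 0$ take $\bx=\be_0+\be_1s+\be_2t^{-1}$ and $\xi=\eta_1-s\eta_0$. The equality $\Psi(\bx t,\xi)=\sigma(t)\Psi(\bx,\xi)$ gives
\[D(st) ~=~ \sigma(t)D(s)+sD(t).\]
Consequently both sides of (\ref{PsiD}) are multiplied by $\sigma(t)$ when any $\bx$ is replaced by $\bx t$. So (\ref{PsiD}) holds for all flags. For $\xi=\eta_0+\eta_1-\eta_2$, the function $\Psi(\cdot,\xi)$ vanishes at $(\be_0+\be_2)s$ and $(\be_1+\be_2)t$, hence at their sum. This says that $D(s+t)=D(s)+D(t)$.

If $\sigma=\id$, then $D$ is a derivation of $\FF$ into $W$. It factors linearly through $d$, so $\ve$ is a quotient of $\widehat{\ve}$. If $\sigma\neq\id$, then $D(t)=(t-\sigma(t))\bw$ for some $\bw\in W$, as in (\ref{comminner}). So $\Psi(\bx,\xi)=-\sum_j\sigma(x_j)\xi_j\bw$, and $\ve$ is a quotient of $\ve_\sigma$.

Finally, the automorphism $\tau_p^{-1}\tau_H$ does not change when an embedding is replaced by a quotient. It equals $\id$ for $\widehat{\ve}$ and $\sigma$ for $\ve_\sigma$. Thus only one of these embeddings covers $\ve$, and any cover of one of them is also a quotient of it. The remaining claims follow. \eop

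\noindent
{\bf Proof of Corollary \ref{arise}.} By Theorem \ref{emb}, a hyperplane arises from an embedding if and only if it arises from $\widehat{\ve}$ or from some $\ve_\sigma$. This happens precisely for classes (1), (2) and (3) of Corollary \ref{fields}.

If $|\FF|\leq 4$, then $\mathrm{P\Gamma L}(2,\FF)$ is the full symmetric group on $\PG(1,\FF)$, so no bijection is wild. If $|\FF|\geq 5$, it contains no transposition. Indeed a transposition would fix three points, so it would be conjugate to a field automorphism moving just two elements. The moved elements form a union of additive cosets of the fixed field, which forces $|\FF|=4$. Hence wild hyperplanes exist exactly when $|\FF|\geq 5$.

The fields $\FF_2$ and $\FF_3$ have neither non-trivial automorphisms nor non-zero derivations, so over them all hyperplanes are plain. Over $\FF_4$ class (2) is non-empty. \eop

\end{document}
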